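\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\rank}{\operatorname{rank}}

\allowdisplaybreaks

\begin{document}

\title[Topological groups in topological rings]{On the embedding of topological groups in topological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Topological group, topological ring, group of units, semigroup ring, prenorm, residual finiteness}

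\subjclass[2020]{Primary 22A25, 16W80; secondary 16S34, 20M25, 22D05}

\begin{abstract}
Arnautov and Mikhalev asked whether every topological group can be embedded in the multiplicative group of a topological ring. In this paper, it is shown that every continuous homomorphism from the unitary group of an infinite-dimensional Hilbert space, or from the group of increasing homeomorphisms of the line, to the multiplicative group of a Hausdorff topological ring is trivial. A countable metrizable metabelian group and a locally compact group which embed in no topological ring are also constructed. A second question of Arnautov and Mikhalev is answered by showing that the following conditions are equivalent for a monoid~$S$: (1)~$S$ is residually finite; and (2)~the topology of every Hausdorff topological ring~$R$ extends to a Hausdorff ring topology on the semigroup ring $R[S]$.
\end{abstract}

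\maketitle

\section{Introduction}

The problem of extending the topologies of a ring~$R$ and a group~$G$ to the group ring $R[G]$ was studied in the 1980s by Arnautov and Mikhalev. In 1983 they gave sufficient conditions for an extension to exist~\cite{ArMi83}, and in 1984, with Marin, they gave necessary conditions in the case when $R$ is a field~\cite{ArMaMi}. They returned to the subject in~\cite{ArMi85} and, for semigroup rings, in~\cite{ArMi92}; see also Pyartli~\cite{Pyartli} and the monograph~\cite{ArGlMi}. Two of their questions are recorded in the Dniester Notebook~\cite{Dniester}. In paraphrase, the first asks whether every topological group can be embedded in the multiplicative group of some topological ring, and the second asks whether the topology of a topological ring~$R$ can be extended to the semigroup ring $R[S]$ for every discrete monoid~$S$. Since the first question prescribes neither the ring nor its topology, it is not settled by a failure of extension for a particular ring of coefficients. We know of no earlier answer to either question.

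The difficulty in the first question lies in the joint continuity of multiplication. In 1957 Teleman~\cite{Teleman} showed that every topological group embeds in the algebra of bounded operators on some Banach space with the strong operator topology, but multiplication in this algebra is in general only separately continuous. In 2001 Megrelishvili~\cite{Megrel} showed that the group $\Homeo_+(\R)$ of increasing homeomorphisms of the line has no non-trivial continuous representation by linear isometries of a reflexive Banach space. His obstruction concerns compact semigroups, and does not apply to general topological rings.

We answer both questions in the negative. Our main result, Theorem~\ref{main}, deals with $\Homeo_+(\R)$ and with the unitary group $\Un(H)$ of an infinite-dimensional Hilbert space in the strong operator topology. It states that every continuous homomorphism from either group to the multiplicative group of a Hausdorff topological ring is trivial. The same conclusion follows for the identity component of the homeomorphism group of a closed connected manifold and for the group of measure-preserving transformations of the interval (Corollary~\ref{others}).

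We also find a counterexample which is countable, metrizable and metabelian (Theorem~\ref{metabelian}) and one which is locally compact (Theorem~\ref{loccomp}). The former could not be abelian and the latter could not be $\sigma$-compact (Theorem~\ref{positive}). Lastly, we show that the monoids for which the second question has a positive answer for all~$R$ are exactly the residually finite ones (Theorem~\ref{equiv}). The metabelian group and the rings needed for the last result are both obtained from a maximal extension of a prenorm, in the manner of Graev~\cite{Graev}.

\section{Definitions and preliminaries}

All group and ring topologies are assumed to be Hausdorff. Rings are associative and have an identity~$1$. A \textit{topological ring} is a ring with a topology for which subtraction and multiplication are jointly continuous. The identity of a group is denoted by~$e$, and $\N = \{1, 2, \ldots\}$. A topological group is \textit{locally invariant} if it has a base at~$e$ consisting of sets invariant under conjugation.

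\begin{definition}
A \textit{representation} of a topological group~$G$ in a topological ring~$R$ is a continuous mapping $\rho: G \to R$ such that $\rho(e) = 1$ and $\rho(gh) = \rho(g)\rho(h)$ for all $g, h \in G$. The \textit{ring kernel} $K(G)$ is the set of all $g \in G$ such that $\rho(g) = 1$ for every representation~$\rho$ of~$G$ in every topological ring.
\end{definition}

If $K(G) \neq \{e\}$, then $G$ cannot be embedded in the multiplicative group of a topological ring. In particular, there is then no non-zero ring~$R$ for which the topology of~$G$ extends to a ring topology on $R[G]$.

\begin{remark}
Nothing is changed by admitting rings which are non-associative or have no identity. Indeed, if $\rho$ is a continuous multiplicative mapping of~$G$ to such a ring, then the additive subgroup generated by $\rho(G)$ is an associative subring with identity $\rho(e)$.
\end{remark}

The next lemma is immediate from the definition.

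\begin{lemma}
\label{functor}
The set $K(G)$ is a closed normal subgroup of~$G$, and $f(K(G)) \subseteq K(G')$ for every continuous homomorphism $f: G \to G'$.
\end{lemma}

For a ring~$R$ and a monoid~$S$, the \textit{semigroup ring} $R[S]$ consists of the finite formal sums $\sum r_s s$ with $r_s \in R$ and $s \in S$, multiplied by the rule $(rs)(r's') = (rr')(ss')$. We regard $R$ as a subring of $R[S]$. The monoid~$S$ is \textit{residually finite} if any two distinct elements of~$S$ have distinct images under some homomorphism to a finite monoid.

A \textit{prenorm} on an abelian group~$A$ is a function $\|\cdot\|: A \to [0, \infty)$ such that $\|0\| = 0$, $\|-a\| = \|a\|$ and $\|a + b\| \leq \|a\| + \|b\|$ for all $a, b \in A$. It is a \textit{norm} if it vanishes only at~$0$, and in that case we give~$A$ the group topology of the metric $\|a - b\|$.

\section{Extension of prenorms}

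Graev~\cite{Graev} extended a metric from a set of generators to a group by taking the largest invariant metric compatible with the given distances. We need a version for abelian groups with relations, analogous to the pushout of Banach spaces.

Let $A_0$ and $A_i$, for $i$ in an index set~$I$ not containing~$0$, be abelian groups with prenorms. For each $i \in I$, let $D_i$ be an abelian group and let $\sigma_i: D_i \to A_0$ and $\partial_i: D_i \to A_i$ be homomorphisms. We give
\[
\tilde{A} = A_0 \oplus \bigoplus_{i \in I} A_i
\]
the prenorm which is the sum of the prenorms of the coordinates, and we let $L$ be the subgroup generated by the elements $\partial_i(\varphi) - \sigma_i(\varphi)$ for $i \in I$ and $\varphi \in D_i$. Then
\[
N(a) = \inf\{\|a + l\| : l \in L\}
\]
is the largest prenorm on~$\tilde{A}$ which vanishes on~$L$ and does not exceed~$\|\cdot\|$.

\begin{definition}
The \textit{amalgam} of these data is the group $A = \tilde{A}/\{a : N(a) = 0\}$ with the norm induced by~$N$, which we again write as~$\|\cdot\|$. The natural homomorphisms are denoted by $\iota_0: A_0 \to A$ and $\iota_i: A_i \to A$.
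\end{definition}

By construction, $\iota_i \partial_i = \iota_0 \sigma_i$ and $\|\iota_i(a)\| \leq \|a\|$ for all $i \in I$ and $a \in A_i$. Also, an automorphism of~$\tilde{A}$ which preserves both the prenorm and~$L$ induces a norm-preserving automorphism of~$A$.

\begin{theorem}
\label{amalgam}
Suppose that $\|\sigma_i(\varphi)\| \leq \|\partial_i(\varphi)\|$ for all $i \in I$ and $\varphi \in D_i$. Then $\|\iota_0(a)\| = \|a\|$ for all $a \in A_0$.
\end{theorem}

\begin{proof}
Each $l \in L$ is a finite sum $\sum_i (\partial_i(\varphi_i) - \sigma_i(\varphi_i))$ over distinct indices~$i$. For $a \in A_0$ we therefore have
\begin{align*}
\|a + l\|
 &= \Bigl\|a - \sum_i \sigma_i(\varphi_i)\Bigr\| + \sum_i \|\partial_i(\varphi_i)\| \\
 &\geq \Bigl\|a - \sum_i \sigma_i(\varphi_i)\Bigr\| + \sum_i \|\sigma_i(\varphi_i)\|
 \geq \|a\|,
\end{align*}
with equality when $l = 0$.
\end{proof}

The two lemmas below supply the hypothesis of Theorem~\ref{amalgam} in our two applications. The first is a standard isoperimetric inequality, proved by the method of Loomis and Whitney~\cite{LoWh}. Let $D$ be the group of finitely supported functions $\varphi: \Z^2 \to \Z$, and write
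\[
\Sigma\varphi = \sum_{x, y} \varphi(x, y)
\quad\mbox{and}\quad
\|\varphi\|_1 = \sum_{x, y} |\varphi(x, y)|.
\]
The group $\Z^2$ acts on~$D$ by translations, its generators $\alpha$ and~$\beta$ acting by $(\alpha\varphi)(x, y) = \varphi(x - 1, y)$ and $(\beta\varphi)(x, y) = \varphi(x, y - 1)$.

\begin{lemma}
\label{isoper}
For all $\varphi \in D$ we have $|\Sigma\varphi|^{1/2} \leq \|\alpha\varphi - \varphi\|_1 + \|\beta\varphi - \varphi\|_1$.
\end{lemma}

\begin{proof}
Put $h(y) = \sum_x |(\alpha\varphi - \varphi)(x, y)|$ and $v(x) = \sum_y |(\beta\varphi - \varphi)(x, y)|$. Since $\varphi$ has finite support, $|\varphi(x, y)|$ is at most $h(y)$ and at most $v(x)$. Since $\varphi$ takes integer values, it follows that $|\varphi(x, y)| \leq |\varphi(x, y)|^2 \leq h(y) v(x)$. Summation gives $|\Sigma\varphi| \leq \|\alpha\varphi - \varphi\|_1 \|\beta\varphi - \varphi\|_1$, which implies the result.
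\end{proof}

The second lemma combines compactness with the argument of the Myhill--Nerode theorem~\cite{Nerode}. Let $S$ be a monoid and let $\F$ be a finite field. For a function $\varphi: S \to \F$ and a finite set $F \subseteq S$, we denote by $H_F(\varphi)$ the matrix $(\varphi(xy))_{x, y \in F}$.

\begin{lemma}
\label{hankel}
Suppose that $g, h \in S$ have the same image under every homomorphism to a finite monoid. Then for each $n \in \N$ there is a finite set $F \subseteq S$ containing $1$, $g$ and~$h$ such that $\rank H_F(\varphi) \geq n$ for every $\varphi: S \to \F$ with $\varphi(g) \neq \varphi(h)$.
\end{lemma}

\begin{proof}
Suppose that this fails for some~$n$. Then the sets
\[
\{\varphi \in \F^S : \varphi(g) \neq \varphi(h) \mbox{ and } \rank H_F(\varphi) < n\},
\]
for finite $F \supseteq \{1, g, h\}$, are non-empty closed subsets of the compact space~$\F^S$. They decrease as $F$ increases, and so have a common point~$\varphi$. For $x \in S$ define $\varphi_x \in \F^S$ by $\varphi_x(y) = \varphi(xy)$. If $n$ of these functions were linearly independent, some $H_F(\varphi)$ would have a non-zero minor of order~$n$. Hence the set $T = \{\varphi_x : x \in S\}$ spans a space of dimension less than~$n$, and is finite.

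The formula $(\psi \cdot s)(y) = \psi(sy)$ defines a right action of~$S$ on~$\F^S$, and $\varphi_x \cdot s = \varphi_{xs}$. We obtain a homomorphism from~$S$ to the finite monoid of transformations of~$T$. It separates $g$ and~$h$, because $(\varphi_1 \cdot g)(1) = \varphi(g) \neq \varphi(h) = (\varphi_1 \cdot h)(1)$. This is a contradiction.
\end{proof}

\section{Results}

We begin with two cases in which an embedding exists, in order to show the limits on possible counterexamples. Sufficient conditions of this kind go back to~\cite{ArMi83}. We have not been able to compare the statements in detail, and we claim no novelty for this theorem.

\begin{theorem}
\label{positive}
Suppose that the topological group~$G$ is either \textup{(1)}~locally invariant or \textup{(2)}~locally compact and $\sigma$-compact. Then $\Z[G]$ has a ring topology which induces the given topology on~$G$.
\end{theorem}

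\begin{proof}
(1) For $a \in \Z[G]$, let $|a|$ be the sum of the absolute values of the coefficients of~$a$. For a symmetric invariant neighbourhood~$V$ of~$e$, let $E(M, V)$ be the set of sums of at most~$M$ elements $g - h$ with $gh^{-1} \in V$. This set is symmetric and contains~$0$. If $x \in E(M, V)$, then $|x| \leq 2M$ and $ax, xa \in E(|a|M, V)$. Put $M_1 = 1$ and $M_{m+1} = 4M_m(M_1 + \cdots + M_m)$. For each sequence $\mathbf{V} = (V_m)$ of such neighbourhoods, define
\[
O(\mathbf{V}) = \bigcup_{n \in \N} \bigl(E(M_1, V_1) + \cdots + E(M_n, V_n)\bigr),
\]
and let $\mathbf{V}^j$ be the shifted sequence $(V_{m+j})_m$.

Since $M_{m+1} \geq 2M_m$, the set $O(\mathbf{V})$ contains $O(\mathbf{V}^1) + O(\mathbf{V}^1)$, and it contains $aO(\mathbf{V}^j)$ and $O(\mathbf{V}^j)a$ when $|a| \leq 2^j$. It also contains $O(\mathbf{V}^1)O(\mathbf{V}^1)$. Indeed, if $x = \sum x_m$ and $y = \sum y_m$ with $x_m, y_m \in E(M_m, V_{m+1})$, then
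\[
xy = \sum_m \bigl(x_m(y_1 + \cdots + y_m) + (x_1 + \cdots + x_{m-1})y_m\bigr),
\]
and the $m$th term lies in $E(M_{m+1}, V_{m+1})$. Thus the sets $O(\mathbf{V})$ form a base at~$0$ for a topology in which the ring operations are continuous, and the inclusion of~$G$ is clearly continuous.

Let $f: G \to \R$ be uniformly continuous and let $\epsilon > 0$. Choose $V_m$ so that $|f(g) - f(h)| \leq \epsilon/(2^m M_m)$ when $gh^{-1} \in V_m$. The additive extension of~$f$ to $\Z[G]$ is then bounded in absolute value by~$\epsilon$ on $O(\mathbf{V})$. Hence this extension is continuous. Since uniformly continuous functions separate points from closed sets in~$G$, the topology on $\Z[G]$ is Hausdorff and the inclusion of~$G$ is an embedding.

(2) Give $\Z[G]$ the topology of the Markov free abelian topological group on the space~$G$, which contains~$G$ as a subspace. Let $X_1 \subseteq X_2 \subseteq \cdots$ be compact sets whose interiors cover~$G$, and let $Y_n$ be the image of $Z_n = (X_n \cup -X_n \cup \{0\})^n$ under addition. By the theorem of Mack, Morris and Ordman~\cite{MaMoOr}, the compact sets~$Y_n$ form a $k_\omega$-decomposition of $\Z[G]$; that is, a set is closed if its intersection with each~$Y_n$ is closed. By the standard product theorem for $k_\omega$-spaces, the sets $Y_n \times Y_n$ form a $k_\omega$-decomposition of $\Z[G] \times \Z[G]$. Multiplication is continuous on $Y_n \times Y_n$, because its composition with the quotient mapping $Z_n \times Z_n \to Y_n \times Y_n$ is continuous by the distributive law. It is therefore continuous everywhere.
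\end{proof}

Our principal tool is the following criterion. The order of the quantifiers is important: $t$ may depend on~$U$, but must not depend on~$V$.

\begin{lemma}
\label{criterion}
Let $G$ be a topological group, let $g \in G$ and let $m \in \N$. Suppose that for each neighbourhood~$U$ of~$e$ there exists $t \in G$ such that
\begin{enumerate}
\item[(1)]
$g = t^M$ for some $M \in \N$\textup{;} and
\item[(2)]
for each neighbourhood~$V$ of~$e$ there are $u_1, \ldots, u_m \in U$ and $b_1, \ldots, b_m \in V$, all commuting with~$t$, such that
\[
t = (u_1 b_1 u_1^{-1}) (u_2 b_2 u_2^{-1}) \cdots (u_m b_m u_m^{-1}).
\]
\end{enumerate}
Then $g \in K(G)$.
\end{lemma}

\begin{proof}
Let $\rho: G \to R$ be a representation and let $O$ be a neighbourhood of~$0$ in~$R$. For $u, b \in G^m$ and $y \in R^m$, write $x_j = u_j b_j u_j^{-1}$ and
\[
\Phi(u, b, y) = \sum_{j=1}^m \rho(x_1 \cdots x_{j-1} u_j)\, y_j\, \rho(u_j^{-1}).
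\]
The mapping~$\Phi$ is continuous and vanishes when $y = 0$. Hence there are neighbourhoods~$U$ of~$e$ in~$G$ and $O'$ of~$0$ in~$R$ such that $\Phi(u, b, y) \in O$ whenever $u_j, b_j \in U$ and $y_j \in O'$ for all~$j$.

Choose $t$ and~$M$ for this~$U$, and put $s = 1 + \rho(t) + \cdots + \rho(t)^{M-1}$. Since $s$ is now a fixed element of~$R$, the set
\[
V = \{c \in U : s(\rho(c) - 1) \in O'\}
\]
is a neighbourhood of~$e$. Choose $u_j$ and~$b_j$ as in~(2) for this~$V$, and put $y_j = s(\rho(b_j) - 1)$. The element~$s$ commutes with every $\rho(u_j)$ and $\rho(b_j)$, and so
\begin{align*}
\rho(g) - 1
 &= s(\rho(t) - 1) \\
 &= \sum_{j=1}^m s\, \rho(x_1 \cdots x_{j-1}) (\rho(x_j) - 1) \\
 &= \sum_{j=1}^m \rho(x_1 \cdots x_{j-1} u_j)\, s (\rho(b_j) - 1)\, \rho(u_j^{-1}) \\
 &= \Phi(u, b, y) \in O.
\end{align*}
As $O$ is arbitrary and $R$ is Hausdorff, $\rho(g) = 1$.
\end{proof}

To apply the criterion we need two factorisations. In the first, $e_1, e_2$ is the standard basis of~$\C^2$ and $\|\cdot\|$ is the operator norm.

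\begin{lemma}
\label{u2}
For each $\epsilon > 0$ there exists $\delta > 0$ such that whenever $\theta \in [-\delta, \delta]$ we can write
\[
e^{i\theta} I = (u_1 b_1 u_1^{-1})(u_2 b_2 u_2^{-1})\, b_3
\]
in $\Un(\C^2)$, where $\|u_j - I\| < \epsilon$ for $j = 1, 2$ and $b_j e_1 = e_1$ for $j = 1, 2, 3$.
\end{lemma}

\begin{proof}
For $z \in \C$, consider the unitary matrix
\[
u(z) = \frac{1}{\sqrt{1 + |z|^2}}
\begin{pmatrix} 1 & z \\ -\bar{z} & 1 \end{pmatrix},
\]
and choose $\eta > 0$ so that $\|u(z) - I\| < \epsilon$ when $|z| < \eta$. Suppose that $x$ and~$y$ are unit vectors whose difference is a multiple of $(z, 1)$. Then the unit vectors $u(z)^{-1}x$ and $u(z)^{-1}y$ differ by a multiple of~$e_2$, so their first coordinates are equal and their second coordinates have equal modulus. Hence $y = u(z)\, b\, u(z)^{-1} x$ for some diagonal unitary~$b$ fixing~$e_1$.

Choose $a \in (0, 1)$ with $2a^2/\sin a < \eta$, and put $\delta = a^2$ and $x = (\cos a, \sin a)$. If $|\theta| \leq \delta$, then $x - e^{i\theta} e_1$ is a multiple of $(z_\theta, 1)$, where
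\[
z_\theta = \frac{\cos a - e^{i\theta}}{\sin a}
\quad\mbox{and}\quad
|z_\theta| \leq \frac{a^2/2 + a^2}{\sin a} < \eta.
\]
Put $u_2 = u(z_0)$ and $u_1 = u(z_\theta)$. By the previous paragraph, there are unitaries $b_1$ and~$b_2$ fixing~$e_1$ such that $u_2 b_2 u_2^{-1}$ maps $e_1$ to~$x$ and $u_1 b_1 u_1^{-1}$ maps $x$ to $e^{i\theta} e_1$. The matrix~$b_3$ determined by the required equation then fixes~$e_1$.
\end{proof}

We give $\Homeo_+(\R)$ the compact-open topology. Let $\tau_a$ denote translation by~$a$, let $\Lambda$ be the centraliser of~$\tau_1$ in $\Homeo_+(\R)$ and write $d(f) = \sup_x |f(x) - x|$.

\begin{lemma}
\label{line}
For each $\delta \in (0, 1)$ we can write $\tau_1 = (u_1 b_1 u_1^{-1}) \cdots (u_8 b_8 u_8^{-1})$, where $u_j, b_j \in \Lambda$, $d(u_j) \leq 1$ and $d(b_j) \leq \delta$ for all~$j$.
\end{lemma}

\begin{proof}
Call $f \in \Lambda$ \textit{local} if it is the identity outside $J + \Z$ for some interval $J = [a, a']$ with $0 < a' - a < 1$. There is a local~$f$, with $J = [-1/8, 5/8]$, which agrees with $\tau_{1/4}$ on $[0, 1/4]$. Then $f' = f^{-1}\tau_{1/4}$ is the identity on $[0, 1/4] + \Z$, and so is also local. Thus $\tau_1 = (ff')^4$ is a product of eight local elements.

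Now let $f$ be any local element, with interval $J = [a, a']$. Choose $u \in \Lambda$ mapping $[a, a + \delta]$ onto~$J$. Then $u$ fixes each point of $a + \Z$, so $d(u) \leq 1$. The element $b = u^{-1} f u$ is the identity outside $[a, a + \delta] + \Z$, so $d(b) \leq \delta$. Since $f = ubu^{-1}$, the lemma follows.
\end{proof}

We come now to the main result.

\begin{theorem}
\label{main}
Let $G$ be either \textup{(1)}~the unitary group $\Un(H)$ of an infinite-dimensional complex Hilbert space, with the strong operator topology, or \textup{(2)}~the group $\Homeo_+(\R)$. Then $K(G) = G$\textup{;} that is, every representation of~$G$ in a topological ring is trivial.
\end{theorem}

\begin{proof}
(1) We first apply Lemma~\ref{criterion}, with $m = 3$, to a scalar operator $g = e^{i\theta} I$. A given neighbourhood~$U$ of~$I$ contains $\{u : \|u - I\| < \epsilon\}$ for some $\epsilon > 0$. Take~$\delta$ from Lemma~\ref{u2}, choose $M \in \N$ with $|\theta|/M \leq \delta$ and let $t = e^{i\theta/M} I$. Then $t$ is central and $t^M = g$.

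A given neighbourhood~$V$ of~$I$ contains every unitary which is the identity on a certain finite-dimensional subspace~$E$. Choose a closed subspace $H_1 \supseteq E$ with the same Hilbert dimension as~$H_1^\perp$, and identify $H$ with $\C^2 \otimes H_1$ in such a way that $H_1$ corresponds to $e_1 \otimes H_1$. The homomorphism $w \mapsto w \otimes I$ from $\Un(\C^2)$ to $\Un(H)$ preserves scalars and distances in the operator norm, and it maps the stabiliser of~$e_1$ into~$V$. Lemma~\ref{u2} therefore gives the required factorisation of~$t$, with $u_3 = I$. Hence $K(\Un(H))$ contains all scalar unitaries.

Let $\xi \in H$ be non-zero and let $|\lambda| = 1$. By the same result for the space~$\xi^\perp$ and Lemma~\ref{functor}, $K(\Un(H))$ contains the operator which is $\lambda^{-1}$ on~$\xi^\perp$ and $1$ on~$\C\xi$. Multiplying by $\lambda I$, we see that it contains the operator which is $\lambda$ on~$\C\xi$ and $1$ on~$\xi^\perp$. By the spectral theorem, these operators generate the group of all unitaries which are the identity on a closed subspace of finite codimension. This group is dense in $\Un(H)$, and $K(\Un(H))$ is closed, so $K(\Un(H)) = \Un(H)$.

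\medskip
(2) We apply Lemma~\ref{criterion}, with $m = 8$, to $g = \tau_1$. A given neighbourhood~$U$ of the identity contains $\{f : d(f) \leq 1/M\}$ for some $M \in \N$, and we let $t = \tau_{1/M}$. Consider the automorphism of~$G$ which takes~$f$ to the mapping $x \mapsto f(Mx)/M$. It takes $\tau_1$ to~$t$, takes $\Lambda$ to the centraliser of~$t$ and divides~$d$ by~$M$. A given neighbourhood~$V$ contains $\{f : d(f) \leq \delta\}$ for some $\delta \in (0, 1)$, and applying the automorphism to the factorisation in Lemma~\ref{line} gives the required factorisation of~$t$. Hence $\tau_1 \in K(G)$.

Suppose that $h \in G$ satisfies $h(x) > x$ for all~$x$. Then $h$ is conjugate to~$\tau_1$, since an increasing homeomorphism $c: [0, 1] \to [0, h(0)]$ extends by the formula $c(x + n) = h^n(c(x))$, $n \in \Z$, to an element of~$G$ with $c\tau_1 = hc$. Thus $h \in K(G)$. Finally, given any $f \in G$, put $h(x) = \max\{x, f^{-1}(x)\} + 1$. Then $h(x) > x$ and $fh(x) > x$ for all~$x$, and so $f = (fh)h^{-1} \in K(G)$.
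\end{proof}

\begin{remark}
In particular, the algebra of bounded operators on~$H$ has no ring topology, locally convex or otherwise, which induces the strong operator topology on $\Un(H)$.
\end{remark}

\begin{corollary}
\label{others}
We have $K(G) = G$ for each of the following groups~$G$\textup{:}
\begin{enumerate}
\item[(1)]
the identity component of the homeomorphism group of a closed connected manifold of positive dimension, with the compact-open topology\textup{;} and
\item[(2)]
the group of Lebesgue measure-preserving automorphisms of $[0, 1]$, modulo null sets, with the weak topology.
\end{enumerate}
Moreover, every topological group is a topological subgroup of a group~$G$ with $K(G) = G$.
\end{corollary}

\begin{proof}
Suppose that $G$ has no closed normal subgroups other than $\{e\}$ and~$G$, and that there is a non-trivial continuous homomorphism to~$G$ from $\Un(\ell^2)$ or $\Homeo_+(\R)$. Then $K(G) = G$ by Theorem~\ref{main} and Lemma~\ref{functor}.

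The group in~(1) is simple, by Fisher~\cite{Fisher} together with Edwards and Kirby~\cite{EdKi}. The group $\Homeo_+(\R)$ is topologically isomorphic to the connected group of increasing homeomorphisms of $[0, 1]$. Letting the latter act radially on a closed ball in a chart, and trivially outside the ball, we obtain the required homomorphism. The group in~(2) is simple, by Fathi~\cite{Fathi}, and the Gaussian construction embeds in it the orthogonal group of a separable infinite-dimensional real Hilbert space (see~\cite[Appendix~E]{Kechris}), and hence also $\Un(\ell^2)$.

Finally, Uspenskij~\cite{Usp} proved that every topological group is a topological subgroup of a group with no non-trivial proper closed normal subgroups. Given a group~$G_1$, we apply this to $G_1 \times \Un(\ell^2)$.
\end{proof}

By Theorem~\ref{positive}, every abelian topological group embeds in a topological ring. This already fails for a semidirect product of two abelian groups.

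\begin{theorem}
\label{metabelian}
There is a countable metrizable metabelian topological group~$G$ with $K(G) \neq \{e\}$.
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{isoper}. Let $A_0 = \Q$, with the norm $\|q\| = |q|^{1/2}$, and let $I = \N \times \N$. For $i = (n, k) \in I$, let $D_i = D$, let $A_i = D \oplus D$ with the norm $\|(\varphi, \psi)\| = (\|\varphi\|_1 + \|\psi\|_1)/n$, and define
\[
\sigma_i(\varphi) = \frac{\Sigma\varphi}{n^2}
\quad\mbox{and}\quad
\partial_i(\varphi) = (\alpha\varphi - \varphi, \beta\varphi - \varphi).
\]
Let $A$ be the amalgam. By Lemma~\ref{isoper} and Theorem~\ref{amalgam}, the element $g = \iota_0(1)$ has norm~$1$, and so is non-zero.

Let $B = \bigoplus_{i \in I} \Z^2$, with the topology induced from the product of the discrete groups~$\Z^2$, and let $\alpha_i$ and~$\beta_i$ be the generators of the $i$th summand. Let this summand act on~$A_i$ by translations and trivially on the other summands of~$\tilde{A}$. The resulting action of~$B$ preserves the prenorm. It also preserves~$L$, because $\partial_i$ commutes with translations and $\sigma_i$ is invariant under them. So $B$ acts on~$A$ by norm-preserving automorphisms. Each element of~$A$ has an open stabiliser, and the inequality
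\[
\|b \cdot a - b_0 \cdot a_0\| \leq \|a - a_0\| + \|b \cdot a_0 - b_0 \cdot a_0\|
\]
shows that the action is jointly continuous. Hence $G = A \rtimes B$, with the product topology, is a countable metrizable metabelian topological group. Its centre contains $\iota_0(\Q)$.

Let $\chi \in D$ be the characteristic function of the origin. For $i = (n, k)$, put $u_i = \iota_i(\chi, 0)$ and $v_i = \iota_i(0, \chi)$, so that $\|u_i\|, \|v_i\| \leq 1/n$, and put $t_n = \iota_0(1/n^2)$. The relation $\iota_0\sigma_i(\chi) = \iota_i\partial_i(\chi)$ states that $t_n = (\alpha_i \cdot u_i - u_i) + (\beta_i \cdot v_i - v_i)$. In the multiplicative notation of~$G$, this reads
\begin{equation}
\label{square}
t_n = (u_i^{-1} \alpha_i u_i)\, \alpha_i^{-1}\, (v_i^{-1} \beta_i v_i)\, \beta_i^{-1}.
\end{equation}

Given a neighbourhood~$U$ of~$e$, choose~$n$ so that $U$ contains every element of~$A$ of norm at most $1/n$. The element~$t_n$ is central and $t_n^{n^2} = g$. Given a neighbourhood~$V$ of~$e$, we have $\alpha_i^{\pm 1}, \beta_i^{\pm 1} \in V$ for $i = (n, k)$ with $k$ sufficiently large. Thus (\ref{square}) is a factorisation as in Lemma~\ref{criterion}, with $m = 4$ and with conjugating elements $u_i^{-1}, e, v_i^{-1}, e \in U$. Therefore $g \in K(G)$.
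\end{proof}

A different argument shows that $\sigma$-compactness cannot be omitted from Theorem~\ref{positive}.

\begin{theorem}
\label{loccomp}
Let $C = \SO(3)$, let $\Gamma$ be an uncountable discrete group and let $G$ be the locally compact group $C^\Gamma \rtimes \Gamma$, where $\Gamma$ acts by shifting coordinates. Then $K(G) = C^\Gamma$.
\end{theorem}

\begin{proof}
The natural representation of~$G$ in the discrete ring $\Z[\Gamma]$ shows that $K(G) \subseteq C^\Gamma$. Identify~$C$ with the factor of~$C^\Gamma$ indexed by the identity of~$\Gamma$. Its conjugates generate a dense subgroup of~$C^\Gamma$, so by Lemma~\ref{functor} it is enough to prove that $C \subseteq K(G)$.

Let $\rho: G \to R$ be a representation, and let $J$ be the additive subgroup of~$R$ generated by the elements $\rho(c) - 1$ for $c \in C$. Then $J$ is closed under multiplication on either side by elements of $\rho(C)$. Let $O$ be a neighbourhood of~$0$ in~$R$, and choose a neighbourhood~$O'$ of~$0$ with $O'O'O' \subseteq O$. Every neighbourhood of~$e$ in~$G$ contains $\gamma C \gamma^{-1}$ for all but finitely many $\gamma \in \Gamma$. Hence, for each $y \in J$,
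\begin{equation}
\label{middle}
\rho(\gamma)\, y\, \rho(\gamma^{-1}) \in O' \mbox{ for all but finitely many } \gamma \in \Gamma.
\end{equation}
Let $\{U_n : n \in \N\}$ be a base at~$e$ in~$C$. For each $\gamma \in \Gamma$ there exists~$n$ such that
\begin{equation}
\label{ends}
(\rho(u) - 1)\rho(\gamma^{-1}) \in O' \mbox{ and } \rho(\gamma)(\rho(u) - 1) \in O' \mbox{ for all } u \in U_n.
\end{equation}
Since $\Gamma$ is uncountable, we may fix~$n$ for which (\ref{ends}) holds for infinitely many~$\gamma$. For each $y \in J$, one of these~$\gamma$ also satisfies the condition in~(\ref{middle}), and multiplication gives
\begin{equation}
\label{triple}
(\rho(u) - 1)\, y\, (\rho(u') - 1) \in O \mbox{ for all } u, u' \in U_n \mbox{ and } y \in J.
\end{equation}

Any rotations $c, c' \in C$ are positive powers of rotations $u, u' \in U_n$. Therefore $\rho(c) - 1 = (\rho(u) - 1)s$ and $\rho(c') - 1 = s'(\rho(u') - 1)$, where $s$ and~$s'$ are sums of elements of $\rho(C)$. For $y \in J$ we have $sys' \in J$, and so (\ref{triple}) gives $(\rho(c) - 1)\, y\, (\rho(c') - 1) \in O$. As $O$ is arbitrary, it follows that $J^3 = 0$, where $J^k$ denotes the additive subgroup generated by the products of $k$ elements of~$J$.

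Every $c \in C$ is a commutator $aba^{-1}b^{-1}$: take for~$a$ the rotation about the same axis through half the angle, and for~$b$ a half-turn about a perpendicular axis. Writing $x = \rho(a) - 1$ and $y = \rho(b) - 1$, we find that
\[
\rho(c) - 1 = (xy - yx)\rho(a^{-1}b^{-1}) \in J^2.
\]
Thus $J \subseteq J^2$, and consequently $J \subseteq J^3 = 0$. Hence $\rho$ is trivial on~$C$.
\end{proof}

Our last theorem answers the second question of Arnautov and Mikhalev. It shows that extension can fail for the additive group of rationals, for example. Condition~(3) places no restriction on the topology induced on~$S$, so the answer remains negative if $S$ is required to be discrete in $R[S]$. We do not claim that residual finiteness suffices for that stronger requirement.

\begin{theorem}
\label{equiv}
Let $S$ be a monoid and let $p$ be a prime. Then the following are equivalent.
\begin{enumerate}
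\item[(1)]
The monoid~$S$ is residually finite.
\item[(2)]
For every topological ring~$R$, there is a ring topology on $R[S]$ which induces the given topology on~$R$.
\item[(3)]
For every countable metrizable topological ring~$R$ of characteristic~$p$, there is a ring topology on $R[S]$ for which the inclusion of~$R$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (2)~$\Rightarrow$~(3) is trivial.

(1) $\Rightarrow$ (2):
If $T$ is a finite monoid, then $R[T]$, with the product topology of~$R^T$, is a topological ring containing~$R$ as a subspace. By~(1), each finite subset of~$S$ maps injectively to some finite quotient of~$S$. Hence the natural homomorphism $R[S] \to \prod_T R[T]$, where $T$ runs through the finite quotients of~$S$, is injective. The topology which it induces on $R[S]$ is as required.

(3) $\Rightarrow$ (1):
Suppose that $S$ has distinct elements $g$ and~$h$ which are not separated by any homomorphism to a finite monoid. We construct a ring~$R$ for which (3) fails. Let $\F$ be the field of $p$ elements, and for each $n \in \N$ let $F_n$ be a finite set given by Lemma~\ref{hankel}.

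Let $A_0 = \F$, with the norm equal to~$1$ on each non-zero element. For $n \in \N$, let $A_n$ be the additive group of $F_n \times F_n$ matrices over~$\F$, with the norm $\|z\| = (\rank z)/n$. Let $D_n = \F^S$, and define
\[
\sigma_n(\varphi) = \varphi(g) - \varphi(h)
\quad\mbox{and}\quad
\partial_n(\varphi) = H_{F_n}(\varphi).
\]
Let $Z$ be the amalgam; it is a countable vector space over~$\F$. By the choice of~$F_n$ we have $\|\sigma_n(\varphi)\| \leq \|\partial_n(\varphi)\|$, so Theorem~\ref{amalgam} shows that $r = \iota_0(1)$ is non-zero. Moreover,
\begin{equation}
\label{relation}
\iota_n(H_{F_n}(\varphi)) = (\varphi(g) - \varphi(h))\, r \mbox{ for all } n \in \N \mbox{ and } \varphi \in \F^S.
\end{equation}

Let $P$, $P'$, $Q$ and~$Q'$ be four copies of the vector space $\bigoplus_{(n, k) \in \N \times \N} \F^{F_n}$, and let $W = \bigoplus_{(n, k) \in \N \times \N} \F$. Give $P$ and~$Q$ the topology induced from the product of the finite discrete summands. Give $P'$, $Q'$ and~$W$ the topology of the norm
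\[
\|a\| = \sum_{(n, k) :\, a_{n,k} \neq 0} \frac{1}{n}.
\]
Coordinatewise scalar multiplication defines bilinear mappings $P \times W \to P'$ and $W \times Q \to Q'$. Regarding the elements of $\F^{F_n}$ as columns, we define bilinear mappings $P' \times Q \to Z$ and $P \times Q' \to Z$ by the single formula
\[
\langle a, c \rangle = \sum_{n, k} \iota_n(a_{n,k}\, c_{n,k}^{\mathsf{T}}).
\]
We have $\langle aw, c \rangle = \langle a, wc \rangle$ for $a \in P$, $w \in W$ and $c \in Q$. It follows that
\[
R =
\begin{pmatrix}
\F & P & P' & Z \\
0 & \F & W & Q' \\
0 & 0 & \F & Q \\
0 & 0 & 0 & \F
\end{pmatrix}
\]
is an associative ring under matrix multiplication. It is countable, has an identity and has characteristic~$p$. We give it the product topology, with $\F$ discrete, which is metrizable.

To see that $R$ is a topological ring, we must check that the four bilinear mappings are continuous. Each has one argument~$a$ in $P$ or~$Q$ and one argument~$c$ in $W$, $P'$ or~$Q'$, and takes values in a normed group. Write its value as $\mu(a, c)$, whatever the order of the arguments. Then $\|\mu(a, c)\| \leq \|c\|$; for the mappings to~$Z$, this holds because the product of a column and a row has rank at most~$1$. Also, $\mu(a, c) = 0$ if $a$ vanishes at every coordinate at which $c$ is non-zero. Now fix $a_0$ and~$c_0$. The elements~$a$ which agree with~$a_0$ on the finite support of~$c_0$ form a neighbourhood of~$a_0$, and for these we have
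\[
\|\mu(a, c) - \mu(a_0, c_0)\| = \|\mu(a, c - c_0)\| \leq \|c - c_0\|.
\]
Hence $\mu$ is continuous.

Identify $P$, $W$, $Q$ and~$Z$ with their positions in~$R$. For $n, k \in \N$ and $x \in F_n$, let $a_{n,k}^x \in P$, $c_{n,k}^x \in Q$ and $w_{n,k} \in W$ be the standard basis vectors of the summands with index $(n, k)$. In $R[S]$, put
\[
\xi_{n,k} = \sum_{x \in F_n} a_{n,k}^x\, x
\quad\mbox{and}\quad
\eta_{n,k} = \sum_{y \in F_n} c_{n,k}^y\, y.
\]
Let $E_{x,y} \in A_n$ be the matrix units, and let $\chi_s: S \to \F$ be the characteristic function of~$\{s\}$. Since $g, h \in F_nF_n$, equation~(\ref{relation}) gives
\begin{equation}
\label{product}
\begin{split}
\xi_{n,k}\, w_{n,k}\, \eta_{n,k}
 &= \sum_{x, y \in F_n} \iota_n(E_{x,y})\, xy \\
 &= \sum_{s \in F_nF_n} \iota_n(H_{F_n}(\chi_s))\, s
 = rg - rh
\end{split}
\end{equation}
for all $n$ and~$k$.

Suppose that $R[S]$ has a ring topology for which the inclusion of~$R$ is continuous. Since $rg - rh \neq 0$, there is a neighbourhood~$O$ of~$0$ in $R[S]$ with $rg - rh \notin OOO$. As $\|w_{n,k}\| = 1/n$, we may fix~$n$ so that $w_{n,k} \in O$ for all~$k$. For this~$n$ and each $x \in F_n$, the elements $a_{n,k}^x$ and $c_{n,k}^x$ tend to~$0$ in~$R$ as $k \to \infty$. Since $F_n$ is finite, $\xi_{n,k}$ and $\eta_{n,k}$ tend to~$0$ in $R[S]$, and so both lie in~$O$ for some~$k$. Then (\ref{product}) gives $rg - rh \in OOO$, a contradiction. Hence (3) fails for~$R$.
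\end{proof}

\end{document}
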